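\documentclass[oneside,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\Jts}{\mathbb J}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Img}{\operatorname{Im}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title[Stability of the Maslov and Geometric Index]
{Stability of the Maslov and Geometric Index in semi-Riemannian
Geometry via a Winding Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Mercuri, Piccione and Tausk on the
stability of the Maslov index of a semi-Riemannian geodesic, and of the
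number of focal points along a Riemannian or causal Lorentzian geodesic.
Up to an explicit signature, the Maslov index is the winding number of one
determinant, $\det(X(t)+isY(t))$, around a fixed rectangle. Stability then
follows from Rouch\'e's theorem. The leading term of the same determinant
at a zero gives the equality of the Maslov index with the focal index and
with the spectral index, under the usual nondegeneracy hypotheses.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

Suppose that geodesics $\gamma_j$ converge to a geodesic $\gamma_\infty$
whose endpoints are not conjugate. Does $\gamma_j$ eventually have as many
conjugate points as $\gamma_\infty$, counted with multiplicity? For a
Riemannian metric the Morse index theorem shows that it does. That argument
misses the case of timelike Lorentzian geodesics with a lightlike limit,
because the index form of the limit has a kernel. Along spacelike geodesics
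the count itself breaks down: conjugate points may accumulate, or disappear
under a perturbation \cite{Hel,MPT}.

Mercuri, Piccione and Tausk \cite{MPT}, building on work of Helfer
\cite{Hel}, settled the question for focal points as well as conjugate
points. They proved that the \emph{Maslov index} of the Jacobi equation is
stable in every signature, and that it is the sum of the signatures of the
focal points when these are nondegenerate. The stability of the number of
focal points in the Riemannian and causal Lorentzian cases follows. They
also identified the Maslov index with a \emph{spectral index}. We reprove
all four statements with their original hypotheses.

The method is as follows. Let the columns of $X(t)$ be a basis of the Jacobi
fields that satisfy the initial conditions, and let $Y=GX'$, where $G$ is
the matrix of the metric. The function
\[
F(t,s)=\det\big(X(t)+isY(t)\big)
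\]
vanishes only when $s=0$ and $X(t)$ is singular. Its winding number around a
rectangle is stable because $F$ depends continuously on the data. Near a
nondegenerate focal instant $t_0$, the leading term of $F$ is a product of
factors $c_p(t-t_0)+is$, and the signs of the $c_p$ add up to the signature
of $t_0$. So the winding number counts focal points with their signatures.

The existing arguments use more theory. In \cite{MPT} the index is built from
the orbit structure, the fundamental group and the relative homology of the
Lagrangian Grassmannian, and it is computed in charts by a perturbation
lemma for symmetric forms. One can instead appeal to the general theories of
Robbin and Salamon \cite{RS} or of Cappell, Lee and Miller \cite{CLM}, or
follow the eigenvalues of a unitary matrix as in \cite{HLS}. The work then
lies in showing that a count of crossings is a homotopy invariant, or that
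the homotopy invariant is given by such a count. The recent formulas of
Cappell and Miller \cite{CM} add eigenvalue corrections at the endpoints to
the variation of Arnol'd's map $\det^2$ \cite{Ar}, and their proof rests on
\cite{CLM}.

The closest earlier work is that of Musso, Pejsachowicz and Portaluri
\cite{MPP}, to whom we owe the idea of counting conjugate points by the
degree of a determinant in the $(t,s)$-plane. They put the parameter $is$
into the \emph{differential equation}, and they identify the degree by means
of spectral flow and trace class operators. Waterstraat \cite{Wa} gave a
$K$-theoretic proof of their index theorem, and Portaluri and Wu \cite{PW}
treated general boundary conditions. We put $is$ into the \emph{final
boundary condition}, so that everything reduces to linear algebra. When $Y$
is the identity, our formula becomes the known expression for the spectral
flow of symmetric matrices as a winding number (see \cite{MPP,PW}); we have
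not found it stated for general $Y$. The invertibility of $X+iY$ is
classical, and crossing forms are those of \cite{RS}. The choice of basis in
Proposition~\ref{thm:local} adapts \cite[\S2.5]{MPT}. The homotopy and the
crossing form in Section~\ref{sec:spectral} are those of \cite{Hel,MPT}.

Beyond the definition of the Maslov index as an intersection number, we use
only elementary facts about winding numbers and ordinary differential
equations. No eigenvalue is followed along a curve. We also avoid the
estimate, uniform in $j$, that keeps focal instants away from the initial
instant: we include that instant in the rectangle and subtract its
contribution.

Section~\ref{sec:prelim} fixes the definitions, and
Section~\ref{sec:winding} contains the determinant computation. The
stability theorem is proved in Section~\ref{sec:stability} and the spectral
theorem in Section~\ref{sec:spectral}. Section~\ref{sec:example} illustrates
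the need for nondegeneracy. Numbered references to \cite{MPT} are to the
arXiv version.

\section{Preliminaries}\label{sec:prelim}

The signature $\sgn$ of a symmetric bilinear form is the number of its
positive squares minus the number of its negative squares. The Euclidean
product of $\R^n$ is written $x\cdot y$.

\subsection{The differential problem}\label{sub:diff}

An \emph{admissible quadruple} $(g,R,P,S)$ in $\R^n$ consists of:
\begin{itemize}
\item a nondegenerate symmetric form $g(x,y)=x\cdot Gy$;
\item a continuous curve $R(t)$, $t\in[a,b]$, of $g$-symmetric operators;
\item a subspace $P$ on which $g$ is nondegenerate;
\item a symmetric form $S$ on $P$, which we identify with a $g$-symmetric
operator on $P$.
\end{itemize}
The symbol $\perp$ refers to $g$. Let $\Jts$ be the space of solutions of
\begin{equation}\label{eq:jacobi}
J''=RJ,\qquad J(a)\in P,\qquad J'(a)+SJ(a)\in P^\perp,
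\end{equation}
and set $\Jts[t]=\{J(t):J\in\Jts\}$.

An instant $t_0\in\,]a,b]$ is \emph{focal} if some nonzero $J\in\Jts$
vanishes there. Its \emph{multiplicity} is the dimension of
$\{J\in\Jts:J(t_0)=0\}$, and its \emph{signature} is
$\sgn(g|_{\Jts[t_0]^\perp})$. It is \emph{nondegenerate} if $g$ is
nondegenerate on $\Jts[t_0]$, or equivalently on $\Jts[t_0]^\perp$. When
there are finitely many focal instants, the sum of their signatures is the
\emph{focal index} ${\rm i}_{\rm foc}$.

We say that $(g_j,R_j,P_j,S_j)$ \emph{converges} to
$(g_\infty,R_\infty,P_\infty,S_\infty)$ if $g_j\to g_\infty$, if
$R_j\to R_\infty$ uniformly, and if there are bases of the $P_j$ tending to
a basis of $P_\infty$ in which the matrices of the forms $S_j$ tend to that
of $S_\infty$. This is the convergence used in \cite[\S5.2]{MPT}.

\subsection{The geometrical problem}\label{sub:geom}

Let $\gamma:[a,b]\to\M$ be a nonconstant geodesic of a semi-Riemannian
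manifold $(\M,\mathfrak g)$ with curvature tensor $\mathcal R$. Suppose that
$\gamma$ starts orthogonally to a submanifold $\mathcal P$, and that
$T_{\gamma(a)}\mathcal P$ is nondegenerate. Let $\mathcal S$ be the second
fundamental form of $\mathcal P$ in the direction $\gamma'(a)$. In a
parallel frame of the whole tangent bundle along $\gamma$,
\[
\big(\mathfrak g,\ \mathcal R(\gamma',\cdot)\gamma',\
T_{\gamma(a)}\mathcal P,\ \mathcal S\big)
\]
is an admissible quadruple. The solutions of \eqref{eq:jacobi} are the
$\mathcal P$-Jacobi fields, and the focal instants give the
$\mathcal P$-focal points. If these are finite in number, the sum of their
multiplicities is the \emph{geometric index} ${\rm i}_{\rm geom}(\gamma)$.

\subsection{Lagrangian frames and the Maslov index}\label{sub:maslov}

A \emph{frame} is a pair $(X,Y)$ of real $n\times n$ matrices such that
\[
X^TY=Y^TX,\qquad \Ker X\cap\Ker Y=\{0\}.
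\]
These conditions say that $u\mapsto(Xu,Yu)$ is an isomorphism onto a
Lagrangian subspace of $\R^{2n}$, for the symplectic form
$x_1\cdot y_2-x_2\cdot y_1$. This subspace is transverse to
$L_0=\{0\}\oplus\R^n$ exactly when $X$ is invertible. Every continuous
(or smooth) curve of Lagrangians on an interval has a continuous (or smooth)
frame.

A \emph{path} is a continuous curve of frames $(X(t),Y(t))$,
$t\in[\alpha,\beta]$, with $X(\alpha)$ and $X(\beta)$ invertible. An instant
$t_0$ is a \emph{crossing} if $K=\Ker X(t_0)\neq\{0\}$. Suppose that for each
$u\in K$ the curve $X(t)u$ has a derivative $Du$ at $t_0$. The
\emph{crossing form} is then
\[
\Gamma(u,v)=Du\cdot Y(t_0)v,\qquad u,v\in K.
\]
It is symmetric: divide $X(t)u\cdot Y(t)v=Y(t)u\cdot X(t)v$ by $t-t_0$ and
let $t\to t_0$. The crossing is \emph{regular} if $\Gamma$ is defined and
nondegenerate, and \emph{simple} if in addition $\dim K=1$.

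The Maslov index is the intersection number with the set of Lagrangians that
are not transverse to $L_0$. That set consists of a co-oriented hypersurface
and strata of codimension at least three \cite{Ar}. Hence the curve of
Lagrangians of any path can be uniformly approximated by smooth curves with
only simple crossings. The \emph{Maslov index} of the path is the sum of the
signs of the crossing forms of any sufficiently close approximation of this
kind. This agrees with \cite[Definition~4.2.5]{MPT}: the homomorphism on
relative homology used there gives the signed count on such curves, and
close curves are homologous.

For an admissible quadruple, the subspaces
\[
\ell(t)=\{(J(t),GJ'(t)):J\in\Jts\}
\]
are Lagrangian, and some interval $]a,a+\varepsilon]$ contains no focal
instant; both facts are proved in Subsection~\ref{sub:formula}. If $b$ is
not focal, the \emph{Maslov index} $\mu(g,R,P,S)$ is that of
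$\ell|_{[a+\varepsilon,b]}$. In \cite{MPT} the pairs $(J,J')$ are used
instead, with a symplectic form that depends on $g$. The map
$(x,y)\mapsto(x,Gy)$ identifies the two settings and preserves $L_0$.

\section{The Maslov Index as a Winding Number}\label{sec:winding}

We use the standard properties of the winding number about $0$ of a
continuous complex function along a closed curve. It is invariant under
homotopies that avoid $0$, and it is additive for products. Two functions
with $|F_1-F|<|F|$ on the curve have the same winding number (Rouch\'e).
The winding number around a rectangle is additive when the rectangle is cut
along a segment free of zeros. If the zeros inside are finite in number, it
is the sum of the winding numbers around small circles centered at them.

\subsection{The determinant of a path}

For a frame $(X,Y)$ and a real number $s\neq0$, the matrix
\[
(X+isY)^*(X+isY)=X^TX+s^2\,Y^TY
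\]
is positive definite, so $X+isY$ is invertible. Therefore, for a path, the
zeros of
\[
F(t,s)=\det\big(X(t)+isY(t)\big)
\]
are exactly the points $(t_0,0)$ with $t_0$ a crossing.

\begin{definition}
The integer $w(X,Y)$ is the winding number of $F$ along the counterclockwise
boundary of $[\alpha,\beta]\times[-1,1]$.
\end{definition}

Since $F$ has no zeros on this boundary, \emph{$w$ is unchanged by uniformly
small perturbations of the path, and by homotopies through paths}. Moreover,
$w$ depends only on the curve of Lagrangians, because a change of frame
multiplies $F$ by a continuous real function of $t$ without zeros.

\subsection{Computation at a crossing}

For any frame, with $K=\Ker X$,
\begin{equation}\label{eq:perp}
Y \text{ maps } K \text{ isomorphically onto the Euclidean complement of }
\Img X.
\end{equation}
Indeed, $Y$ is injective on $K$, we have $Yu\cdot Xv=Xu\cdot Yv=0$ for
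$u\in K$, and the dimensions agree.

\begin{proposition}\label{thm:local}
A regular crossing is isolated. If all the crossings of a path are regular,
then they are finite in number and $w(X,Y)$ is the sum of the signatures of
their crossing forms.
\end{proposition}

\begin{proof}
Let $t_0$ be a regular crossing, and write $X_0=X(t_0)$, $Y_0=Y(t_0)$.
Choose a basis $u_1,\dots,u_k$ of $K$ that is orthonormal for
$Y_0u\cdot Y_0v$ and diagonalizes $\Gamma$, with diagonal entries
$c_1,\dots,c_k\neq0$. Then $Du_p-c_pY_0u_p$ is orthogonal to $Y_0K$, so by
\eqref{eq:perp} it lies in $\Img X_0$. Complete this basis to a basis
$u_1,\dots,u_n$ of $\R^n$ with determinant $\delta$. The vectors $X_0u_q$,
$q>k$, form a basis of $\Img X_0$.

Put $\tau=t-t_0$ and $r=\sqrt{\tau^2+s^2}$. As $r\to0$,
\[
\big(X(t)+isY(t)\big)u_p=
\begin{cases}
\tau Du_p+isY_0u_p+o(r), & p\le k,\\
X_0u_p+o(1), & p>k.
\end{cases}
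\]
Take the determinant of these $n$ vectors. In the leading term, column
operations allow us to replace each $Du_p$ by $c_pY_0u_p$. This gives
\[
\delta\,F(t,s)=d\prod_{p=1}^k(c_p\tau+is)+o(r^k),
\]
where $d=\det(Y_0u_1,\dots,Y_0u_k,X_0u_{k+1},\dots,X_0u_n)$ is nonzero by
\eqref{eq:perp}.

The modulus of the product is at least a positive constant times $r^k$.
Hence $(t_0,0)$ is an isolated zero of $F$. By Rouch\'e's theorem, the
winding number of $F$ around it is that of the product, namely
$\sum_p\operatorname{sign}c_p=\sgn\Gamma$. Finally, the set of crossings is
compact, so it is finite if all crossings are regular, and $w$ is the sum of
the local winding numbers.
\end{proof}

\begin{corollary}\label{thm:wmaslov}
The Maslov index of any path equals $w(X,Y)$.
\end{corollary}

\begin{proof}
Approximate the curve of Lagrangians closely by a smooth curve with simple
crossings. Projecting the given frame orthogonally onto the new Lagrangians
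produces a uniformly close frame, so the two curves have the same $w$. By
Proposition~\ref{thm:local}, $w$ of the new curve is the sum of the signs of
its crossings.
\end{proof}

\section{Applications: Stability of the Maslov and Geometric Index}
\label{sec:stability}

\subsection{A formula for the Maslov index of a quadruple}
\label{sub:formula}

Let $(g,R,P,S)$ be admissible, and let $\Pi$ be the projection onto $P$
along $P^\perp$. On $[a,b]$ define
\begin{equation}\label{eq:X}
X''=RX,\qquad X(a)=\Pi,\qquad X'(a)=I-\Pi-S\Pi,\qquad Y=GX'.
\end{equation}
The map $u\mapsto Xu$ is an isomorphism from $\R^n$ onto $\Jts$, with
inverse $J\mapsto J(a)+J'(a)+SJ(a)$. We prolong the curve to the left by
\begin{equation}\label{eq:ext}
X(t)=\Pi+(t-a)(I-\Pi),\qquad Y(t)=Y(a),\qquad t\in[a-1,a].
\end{equation}
Note that $X(t)$ is invertible for $t<a$.

This is a continuous curve of frames on $[a-1,b]$. Indeed, for $t\le a$ the
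form
\[
X(t)u\cdot Y(t)v=(t-a)\,g(u-\Pi u,v-\Pi v)-g(\Pi u,S\Pi v)
\]
is symmetric. For $t\ge a$, the matrix $X^TY-Y^TX$ has derivative
$X^T(GR-R^TG)X=0$. Also, a nonzero solution and its derivative never vanish
together. On $[a,b]$ these frames represent $\ell$.

\begin{lemma}\label{thm:cross}
The crossings of $(X,Y)$ are the focal instants and, if $P\ne\R^n$, the
instant $a$. At a crossing $t_0$ the crossing form is
$g(X'(t_0)u,X'(t_0)v)$, and it is isomorphic to $g|_{\Jts[t_0]^\perp}$. In
particular, at $a$ it is the nondegenerate form $g|_{P^\perp}$.
\end{lemma}

\begin{proof}
The first assertion is clear. At $a$ we have $K=P^\perp$, and for $u\in K$
both one-sided derivatives of $X(t)u$ equal $u$. So at every crossing
$Du=X'(t_0)u$ and $\Gamma(u,v)=X'(t_0)u\cdot GX'(t_0)v$. By \eqref{eq:perp},
$X'(t_0)$ maps $K$ isomorphically onto
$(\Img X(t_0))^\perp=\Jts[t_0]^\perp$.
\end{proof}

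By Proposition~\ref{thm:local}, some interval $]a,a+\varepsilon]$ is
therefore free of focal instants. The second part of the next theorem is
\cite[Theorem~5.1.2]{MPT}.

\begin{theorem}\label{thm:formula}
If $b$ is not focal, then the path \eqref{eq:X}, \eqref{eq:ext} on
$[a-1,b]$ satisfies
\begin{equation}\label{eq:formula}
\mu(g,R,P,S)=w(X,Y)-\sgn(g|_{P^\perp}).
\end{equation}
If moreover all focal instants are nondegenerate, then they are finite in
number and $\mu(g,R,P,S)={\rm i}_{\rm foc}$.
\end{theorem}

\begin{proof}
Cut the rectangle at $t=a+\varepsilon$. The left part contributes
$\sgn(g|_{P^\perp})$, by Lemma~\ref{thm:cross} and
Proposition~\ref{thm:local}. The right part contributes $\mu(g,R,P,S)$, by
Corollary~\ref{thm:wmaslov}. If the focal instants are nondegenerate, then
Lemma~\ref{thm:cross} and Proposition~\ref{thm:local} also apply to the
right part and evaluate it as ${\rm i}_{\rm foc}$.
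\end{proof}

\subsection{Stability of the indexes}

We can now prove the main theorem, \cite[Theorem~5.2.1]{MPT}. The focal
instants in it may be degenerate, and there may be infinitely many.

\begin{theorem}\label{thm:main}
Let the admissible quadruples $(g_j,R_j,P_j,S_j)$ converge to an admissible
quadruple $(g_\infty,R_\infty,P_\infty,S_\infty)$ for which $b$ is not
focal. Then, for all large $j$, the instant $b$ is not focal for
$(g_j,R_j,P_j,S_j)$, and
\[
\mu(g_j,R_j,P_j,S_j)=\mu(g_\infty,R_\infty,P_\infty,S_\infty).
\]
\end{theorem}

\begin{proof}
Let the columns of $E_j$ be the converging bases of $P_j$. Let $\Sigma_j$ be
the matrix of the form $S_j$ in this basis, and put
$A_j=(E_j^TG_jE_j)^{-1}$. The matrices
\[
\Pi_j=E_jA_jE_j^TG_j,\qquad S_j\Pi_j=E_jA_j\Sigma_jA_jE_j^TG_j
\]
converge to their counterparts for $j=\infty$. By continuous dependence in
\eqref{eq:X}, $(X_j,Y_j)\to(X_\infty,Y_\infty)$ uniformly on $[a-1,b]$. So
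for large $j$ the matrix $X_j(b)$ is invertible and
$w(X_j,Y_j)=w(X_\infty,Y_\infty)$.

The remaining term of \eqref{eq:formula} is $\sgn G_j-\sgn(E_j^TG_jE_j)$.
It is eventually equal to its value for $j=\infty$, because both symmetric
matrices have invertible limits.
\end{proof}

The answer to the opening question is \cite[Corollary~5.2.2]{MPT}. It allows
timelike geodesics to converge to a lightlike one.

\begin{corollary}\label{thm:geometric}
Let $(\M,\mathfrak g)$ be Riemannian or Lorentzian. For
$j\in\mathbb N\cup\{\infty\}$, let $\gamma_j:[a,b]\to\M$ be a nonconstant
geodesic starting orthogonally to a $k$-dimensional submanifold
$\mathcal P_j$, and let $\mathcal S_j$ be the second fundamental form of
$\mathcal P_j$ in the direction $\gamma_j'(a)$. In the Lorentzian case,
assume that $\gamma_j$ is not spacelike and that
$\gamma_j'(a)\notin T_{\gamma_j(a)}\mathcal P_j$.

Suppose that $\gamma_j'(a)\to\gamma_\infty'(a)$ in $T\M$. Suppose also that,
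in a local frame of $T\M$ near $\gamma_\infty(a)$, the pairs
$(T_{\gamma_j(a)}\mathcal P_j,\mathcal S_j)$ converge to
$(T_{\gamma_\infty(a)}\mathcal P_\infty,\mathcal S_\infty)$ as in
Subsection~\ref{sub:diff}. If $\gamma_\infty(b)$ is not
$\mathcal P_\infty$-focal, then for all large $j$ the point $\gamma_j(b)$ is
not $\mathcal P_j$-focal, and
\[
{\rm i}_{\rm geom}(\gamma_j)={\rm i}_{\rm geom}(\gamma_\infty).
\]
\end{corollary}

\begin{proof}
Consider one of the geodesics, and drop the index $j$. A vector $v$
orthogonal to $\gamma'$ with $\mathfrak g(v,v)\le0$ is a multiple of
$\gamma'$. Since $\gamma'(a)\notin T_{\gamma(a)}\mathcal P$, this tangent
space is positive definite, and Subsection~\ref{sub:geom} applies.

Let $J$ be a $\mathcal P$-Jacobi field with $J(t_0)=0$, where $t_0>a$. The
function $\mathfrak g(J,\gamma')$ is affine and vanishes at $a$ and $t_0$,
so $J'(t_0)$ is orthogonal to $\gamma'(t_0)$. Suppose that
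$\mathfrak g(J'(t_0),J'(t_0))\le0$. Then $J'(t_0)=c\gamma'(t_0)$, whence
$J=c(t-t_0)\gamma'$, and the condition $J(a)\in T_{\gamma(a)}\mathcal P$
forces $J=0$. By Lemma~\ref{thm:cross}, the crossing form at each focal
instant is thus positive definite, so its signature is the multiplicity.
Theorem~\ref{thm:formula} gives ${\rm i}_{\rm geom}(\gamma)=\mu$ whenever
$\gamma(b)$ is not focal.

Now transport the local frame parallelly along each $\gamma_j$. By
continuous dependence, the geodesics, their velocities and these frames
converge uniformly on $[a,b]$. Hence the associated quadruples converge, and
Theorem~\ref{thm:main} applies.
\end{proof}

\section{The Spectral Index}\label{sec:spectral}

The same determinant yields \cite[Theorem~6.2.4]{MPT}. For $\lambda\in\R$,
let $\mathcal H_\lambda$ be the space of solutions of \eqref{eq:jacobi},
with $R-\lambda I$ in place of $R$, that vanish at $b$. When nonzero, it is
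an eigenspace of $-\frac{d^2}{dt^2}+R$ with these boundary conditions. Set
\[
\hat g(J_1,J_2)=\int_a^b g(J_1,J_2)\,dt,\qquad
{\rm i}_{\rm spec}=\sum_{\lambda<0}\sgn(\hat g|_{\mathcal H_\lambda}).
\]

\begin{lemma}\label{thm:bound}
There is $\lambda_0<0$ such that $(g,R-\lambda I,P,S)$ has no focal instants
for any $\lambda\le\lambda_0$.
\end{lemma}

\begin{proof}
Choose a positive definite inner product $\langle\cdot,\cdot\rangle$ for
which $P$ and $P^\perp$ are orthogonal. Let $J$ be a nonzero solution for
this quadruple with $J(t_0)=0$, where $t_0>a$, and let $\|\cdot\|$ be the
norm of $L^2[a,t_0]$. Then
$|J(a)|^2=-2\int_a^{t_0}\langle J,J'\rangle\le2\|J\|\|J'\|$. Integration by
parts gives
\begin{align*}
\|J'\|^2-\lambda\|J\|^2
&=\langle SJ(a),J(a)\rangle-\int_a^{t_0}\langle RJ,J\rangle\\
&\le\|J'\|^2+\big(|S|^2+\max|R|\big)\|J\|^2.
\end{align*}
Hence $\lambda\ge-|S|^2-\max|R|$.
\end{proof}

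\begin{theorem}\label{thm:spectral}
Suppose that $b$ is not focal, and that $\hat g$ is nondegenerate on
$\mathcal H_\lambda$ for every $\lambda<0$. Then there are finitely many
negative eigenvalues, and ${\rm i}_{\rm spec}=\mu(g,R,P,S)$.
\end{theorem}

\begin{proof}
Let $(X,Y)(t,\lambda)$, for $(t,\lambda)\in[a-1,b]\times[\lambda_0,0]$, be
the frames of the quadruples $(g,R-\lambda I,P,S)$. They do not depend on
$\lambda$ for $t\le a$. The side $\lambda=0$ is homotopic, with fixed ends,
to the route
\[
(a-1,0)\to(a-1,\lambda_0)\to(b,\lambda_0)\to(b,0)
\]
along the other three sides. So the two paths have the same $w$. By
Lemmas~\ref{thm:cross} and~\ref{thm:bound}, the crossings of the second path
are $(a,\lambda_0)$, with form $g|_{P^\perp}$, and the points $(b,\lambda)$
with $\lambda$ a negative eigenvalue.

At such a point, $u\mapsto Xu$ identifies $K$ with $\mathcal H_\lambda$. For
$u,v\in K$, put $J_1=Xu$, $J_2=Xv$ and $Z=\partial_\lambda Xu$. Then
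$Z''=(R-\lambda I)Z-J_1$ and $Z(a)=Z'(a)=0$. Consequently
\[
\big(g(Z,J_2')-g(Z',J_2)\big)'=g(J_1,J_2).
\]
Integrating, and using $J_2(b)=0$, we obtain
\[
\Gamma(u,v)=g(Z(b),J_2'(b))=\hat g(J_1,J_2).
\]
All crossings are therefore regular. Proposition~\ref{thm:local} shows that
they are finite in number and that
$w=\sgn(g|_{P^\perp})+{\rm i}_{\rm spec}$. Compare with \eqref{eq:formula}.
\end{proof}

\section{A Degenerate Focal Instant}\label{sec:example}

The equality $\mu={\rm i}_{\rm foc}$ can fail without nondegeneracy, as was
shown in \cite[\S7.4]{MPT} with $n=2$. For $n=3$ there is an example with
constant coefficients, of the kind studied by Javaloyes and Piccione
\cite{JP}, that can be checked at once.

Since $F(t,-s)=\overline{F(t,s)}$, the argument of $F$ varies by $\pi w$
along the upper half of the boundary of the rectangle. Thus $w$ is odd
exactly when $\det X(\alpha)$ and $\det X(\beta)$ have opposite signs.

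Take $[a,b]=[0,3\pi/2]$, $P=\{0\}$ and $g(x,x)=2x_1x_3+x_2^2$. Let $R=N-I$,
where $Ne_1=0$, $Ne_2=e_1$ and $Ne_3=e_2$; this operator is $g$-symmetric.
Then, for some function $f$,
\[
X(t)=(\sin t)\,I+\tfrac12(\sin t-t\cos t)\,N+f(t)\,N^2,
\qquad \det X(t)=\sin^3t.
\]
The only focal instant is $\pi$, and $\Jts[\pi]^\perp=\R e_1$ is a null
line, so ${\rm i}_{\rm foc}=0$. But $\det X$ changes sign at $\pi$, so $\mu$
is odd.

\end{document}
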